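\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\kv}{\bm{k}}
\newcommand{\qv}{\bm{q}}
\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\zev}{\bm{0}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\tA}{\tau_{\rm A}}
\newcommand{\zA}{z_{\rm A}}
\newcommand{\Ge}{\Gamma_{\rm eff}}

\title{Nonperturbative results on dynamic critical phenomena with superfluidity and the chiral magnetic effect in Quantum Chromodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

The phase diagram of Quantum Chromodynamics (QCD) may contain a critical point inside the superfluid region at high density. Sogabe and Yamamoto obtained the dynamic critical exponent $z=2-\eta/2$ for this point from linearized Langevin equations, and proposed that it defines a new dynamic universality class. For the chiral phase transition in a magnetic field, Hongo, Sogabe, and Yamamoto found at one loop near four dimensions that the chiral magnetic effect replaces model E by model A. In this paper, we analyze both Langevin theories on a three-dimensional lattice, with no expansion in the couplings or in the dimension.

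For the high-density critical point, we prove that the relaxation time is bounded from above and from below by constant multiples of that of model A, up to explicit terms that do not affect the exponent. The constants stay finite at the critical point. Consequently, the exponent is exactly that of model A, $z=\zA\simeq2.02$, whatever the bare kinetic coefficients. We also bound the relaxation time from below by static susceptibilities alone. This bound gives $z\geq2$ and rules out $z=2-\eta/2$.

For the chiral phase transition at zero isospin chemical potential, we prove bounds that give $2-\eta\leq z\leq\zA$, or $1.96\lesssim z\lesssim2.03$, in any nonzero magnetic field. The exponent $z=3/2$ of model E is thereby excluded in three dimensions.

\section{Introduction}

Near a critical point of QCD, the correlation length $\xi$ grows and the order parameter relaxes on a time scale $\xi^z$. The exponent $z$ limits the growth of fluctuations in a system of finite lifetime, such as the matter created in heavy-ion collisions. It depends on the conserved charges and on their Poisson brackets, according to which critical points are sorted into dynamic universality classes \cite{HH}. The high-temperature QCD critical point, for example, is assigned to model H \cite{SS}.

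The thesis of Sogabe \cite{Thesis} examines two situations in which a propagating mode takes part in the critical dynamics. The first is the high-density critical point \cite{Hatsuda}, where the baryon density is conjugate to the superfluid phase. The phonon speed vanishes there as $c_{\rm s}\sim\xi^{-1+\eta/2}$, with $\eta$ the anomalous dimension. Extrapolating $\omega=c_{\rm s}k$ to $k\sim\xi^{-1}$ gives
\begin{align}
\label{eq:zSY}
z=2-\frac{\eta}{2},
\end{align}
which was argued to be exact and to signal a new class \cite{Thesis,SY}. The second is the chiral phase transition in a magnetic field, where the chiral magnetic effect (CME) produces the chiral magnetic wave (CMW) \cite{KY}. A one-loop renormalization group (RG) analysis in $4-\epsilon$ dimensions found a flow from model E to model A, apart from a small parameter region \cite{Thesis,HSY}.

Work on other systems gives reasons to reconsider Eq.~(\ref{eq:zSY}). Order parameters that propagate as sound were studied by the RG for elastic phase transitions \cite{FIS}. For an isothermal compressible fluid, Gross and Varnik \cite{GV} concluded from scaling arguments and two-dimensional simulations that the sound is overdamped and the dynamics reduces to model A. This is the earlier result closest to our first one. For a nonconserved order parameter, the propagating fixed point is unstable against friction \cite{OK}, as recently confirmed at two loops \cite{BG}. These studies rely on perturbation theory, scaling arguments, or numerics.

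On the rigorous side, Masaoka, Soejima, and Watanabe \cite{MSW} proved $z\geq2$ for local Markov chains with detailed balance. Their theorem does not cover Langevin equations with reversible terms, for which $z<2$ does occur, as in model E. General estimates for Langevin equations with inertia \cite{CLW,EL} allow a square-root speed-up over an overdamped process. Equation~(\ref{eq:zSY}) is just such a speed-up of model B, whose exponent is $4-\eta$.

In this paper, we address both problems by exact inequalities. For the high-density critical point, we derive the two-sided bound~(\ref{eq:main}) for the Langevin theory of Ref.~\cite{Thesis} with the full nonlinear potential. It holds in every dimension $d\geq3$ and yields $z=\zA$. The new ingredient is a locality estimate for model A, Eq.~(\ref{eq:local}), which remains useful arbitrarily close to the critical point. For the CME, we derive the two-sided bound~(\ref{eq:mainCME}) at $d=3$, keeping the nonlinear mode coupling. It is based on a trial function in which the phase of the order parameter is dressed with the isospin density.

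Section~\ref{sec:theory} develops the general tools. We apply them to the high-density critical point in Sec.~\ref{sec:HD} and to the CME in Sec.~\ref{sec:CME}, and we summarize in Sec.~\ref{sec:summary}. Auxiliary calculations are placed in the appendices. The temperature and the lattice spacing are set to unity throughout.

\section{Theory of dynamic critical phenomena}
\label{sec:theory}

In Secs.~\ref{sec:Langevin} and \ref{sec:zdef}, we fix the notation and define the relaxation time. We recall two variational inequalities in Sec.~\ref{sec:var}. In Sec.~\ref{sec:A}, we derive the properties of model A on which our first result rests.

\subsection{Langevin theory}
\label{sec:Langevin}

We use a periodic cubic lattice with $N=L^d$ sites. The Fourier modes are $\phi_{\kv}=N^{-1/2}\sum_{\xv}\ee^{-\ii\kv\cdot\xv}\phi_{\xv}$. The lattice Laplacian $\Delta$ has the eigenvalues $-\hat q^2$, where $\hat q^2\equiv\sum_\mu2(1-\cos q_\mu)$, and $|\xv-\yv|$ is the distance on the torus.

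Let $X_i$ run over all the real hydrodynamic variables at all sites, and let $\partial_i\equiv\partial/\partial X_i$. The Langevin equations have the form
\begin{align}
\frac{\dd X_i}{\dd t}=-D_{ij}\partial_jF+U_i(X)+\xi_i,\qquad
\ex{\xi_i(t)\xi_j(t')}=2D_{ij}\delta(t-t').
\end{align}
Here $F$ is the free energy and $D\geq0$ is a constant symmetric matrix. The reversible term obeys $\partial_iU_i=0$ and $U_i\partial_iF=0$. Averages are taken with the stationary weight $\ee^{-F}$. We write $(f,G)\equiv\ex{f^*G}$ and $\|f\|^2\equiv(f,f)$, with a sum over components for vector fields. The adjoint of the gradient $\partial$ is
\begin{align}
\partial^\dagger v\equiv-\partial_iv_i+v_i\partial_iF .
\end{align}
Observables evolve with the generator $S+A$, where
\begin{align}
S=-\partial^\dagger D\partial,\qquad A=U_i\partial_i .
\end{align}
The dissipative part $S\leq0$ is Hermitian, and the reversible part $A$ is anti-Hermitian. All our weights decay at least as fast as a Gaussian, so that integrations by parts leave no boundary terms.

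\subsection{Dynamic critical exponent}
\label{sec:zdef}

Let $\phi$ be the multicomponent field that contains the order parameter. For a constant vector $e$, we define
\begin{gather}
f=f_{\kv}\equiv e\cdot\phi_{\kv}-\ex{e\cdot\phi_{\kv}},\qquad\chi(\kv)\equiv\|f_{\kv}\|^2,\\
\tau(\kv,s)\equiv\frac{1}{\chi(\kv)}\,{\rm Re}\int_0^\infty\dd t\,\ee^{-st}\ex{f^*(0)f(t)}
=\frac{{\rm Re}\,\bigl(f,(s-S-A)^{-1}f\bigr)}{\chi(\kv)} .
\end{gather}
The limit $s\to0$ of $\tau$ is the integrated relaxation time. The product $s\tau$ is the normalized correlation averaged over a time $1/s$. Accordingly, the dynamic critical exponent is $z$ if, as $\xi\to\infty$ with $k\xi$ fixed in a large volume,
\begin{align}
\label{eq:zdef}
s\tau\to1\quad(s\gg\xi^{-z}),\qquad s\tau\to0\quad(s\ll\xi^{-z}).
\end{align}

By \emph{model A} we mean the purely relaxational dynamics of $\phi$, with $D=1$, $U=0$, and the same static distribution of $\phi$. We denote its relaxation time by $\tA(\kv,s)$. Its longest relaxation time, the inverse of the lowest nonzero eigenvalue of $\partial^\dagger\partial$, is denoted by $\tau_*$.

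The inequalities of this paper involve no scaling hypothesis. To translate them into exponents, we use the usual scaling of the statics and of model A in the one-phase region:
\begin{align}
\label{eq:scaling}
\chi(\kv)\simeq\xi^{2-\eta}\mathcal X(k\xi),\qquad\tA(\kv,0)\sim\tau_*\sim\xi^{\zA}\quad(k\xi\lesssim1).
\end{align}
Here the first relation is understood to hold together with its first two $\kv$ derivatives, $\mathcal X(x)\sim x^{-2+\eta}$ at large $x$, and $\zA$ is the exponent of model A in the sense of Eq.~(\ref{eq:zdef}).

\subsection{Variational inequalities}
\label{sec:var}

The inequalities in this subsection are standard for nonreversible processes \cite{LQSY,KLO}; related bounds on correlation times appear in Ref.~\cite{DGS}. For $s>0$, we introduce the dual norms
\begin{align}
\|G\|_+^2\equiv\bigl(G,(s-S)G\bigr)=s\|G\|^2+(\partial G,D\partial G),\qquad
\|G\|_-^2\equiv\bigl(G,(s-S)^{-1}G\bigr).
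\end{align}
Put $\Psi=(s-S-A)^{-1}f$. Since $A$ is anti-Hermitian, we have
\begin{align}
\label{eq:two}
\chi\tau={\rm Re}\,(\Psi,f)=\|\Psi\|_+^2,\qquad(f,G)=\bigl(\Psi,(s-S+A)G\bigr)
\end{align}
for any trial function $G$. For the same reason, $\|(s-S+A)G\|_-^2=\|G\|_+^2+\|AG\|_-^2$. The Schwarz inequality then gives
\begin{align}
\label{eq:varlow}
\chi\tau\geq\frac{|(f,G)|^2}{\|G\|_+^2+\|AG\|_-^2}.
\end{align}
If $A=0$, equality holds at $G=\Psi$.

Suppose instead that $(f,G)=0$. Equation~(\ref{eq:two}) then implies $\chi\tau={\rm Re}\,\bigl(\Psi,f+AG+(s-S)G\bigr)$. The Schwarz inequality and ${\rm Re}\,(f+AG,G)=0$ lead to
\begin{align}
\label{eq:varup}
\chi\tau\leq\|f+AG\|_-^2+\|G\|_+^2 .
\end{align}
Finally, any vector field $w$ satisfies $|(G,\partial^\dagger Dw)|=|(\partial G,Dw)|\leq\|G\|_+(w,Dw)^{1/2}$ for all $G$. Hence
\begin{align}
\label{eq:div}
\|\partial^\dagger Dw\|_-^2\leq(w,Dw).
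\end{align}

\subsection{Analysis of model A}
\label{sec:A}

We consider the Ginzburg-Landau free energy
\begin{align}
\label{eq:H}
H[\phi]=\sum_{\xv}\Bigl[\frac12\sum_\mu(\phi_{\xv+\hat\mu}-\phi_{\xv})\cdot K(\phi_{\xv+\hat\mu}-\phi_{\xv})+V(\phi_{\xv})\Bigr],
\end{align}
where the symmetric matrix $K$ satisfies $0\leq K\leq\kappa$. The potential $V$ is a polynomial whose Hessian obeys $V''\geq-V_0$ with $V_0\geq0$. We also require $V$ to differ from a uniformly convex function by a bounded one, which ensures $\tau_*<\infty$ at finite $L$. No symmetry of $V$ is assumed.

For $s\geq0$, we define
\begin{align}
\label{eq:h}
h\equiv(s+\partial^\dagger\partial)^{-1}f_{\kv},\qquad u\equiv\partial h,\qquad
J_{\xv\yv}\equiv\sum_{a,b}\|\partial_{\xv a}\partial_{\yv b}h\|^2,
\end{align}
where $a$ and $b$ label the components of $\phi$.

\subsubsection*{Twisted gradient}

For any vector field $v$, we have $\partial_i\partial^\dagger v=\partial^\dagger(\partial_iv)+(H''v)_i$, with $H''$ the Hessian of $H$. Taking the inner product with $v_i$, we obtain
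\begin{align}
\label{eq:Bochner}
\|\partial^\dagger v\|^2=\sum_{i,j}(\partial_jv_i,\partial_iv_j)+(v,H''v).
\end{align}
This is the Bochner identity, familiar from the work of Helffer and Sj\"ostrand \cite{HS}. We apply it to $u$ and to the twisted fields
\begin{align}
v^\pm_{\xv}\equiv\ee^{\mp\ii\qv\cdot\xv}u_{\xv},
\end{align}
where $\qv$ is any lattice momentum, and we average over the two signs.

The first term of Eq.~(\ref{eq:Bochner}) equals $\sum J_{\xv\yv}$ for $u$, because $\partial_i\partial_jh$ is symmetric. The twist changes it to $\sum\cos[\qv\cdot(\xv-\yv)]J_{\xv\yv}$. In the second term, the contribution of $V''$ is diagonal in $\xv$ and does not change. The nearest-neighbor contribution changes by
\begin{align}
\sum_{\mu}2(1-\cos q_\mu)\sum_{\xv}{\rm Re}\,(u_{\xv},Ku_{\xv+\hat\mu})\leq\kappa\hat q^2\|u\|^2 .
\end{align}
It follows that
\begin{align}
\label{eq:twist1}
\frac12\sum_\pm\|\partial^\dagger v^\pm\|^2\leq\|\partial^\dagger u\|^2+\kappa\hat q^2\|u\|^2-\sum_{\xv,\yv}\bigl\{1-\cos[\qv\cdot(\xv-\yv)]\bigr\}J_{\xv\yv}.
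\end{align}

The left-hand side can be bounded from below by static quantities. Since $\partial_{\xv}f_{\kv\pm\qv}=\ee^{\mp\ii\qv\cdot\xv}\partial_{\xv}f_{\kv}$, we have
\begin{align}
(f_{\kv\pm\qv},\partial^\dagger v^\pm)=(\partial f_{\kv\pm\qv},v^\pm)=(\partial f_{\kv},u)=(f_{\kv},\partial^\dagger u).
\end{align}
Therefore $\|\partial^\dagger v^\pm\|^2\geq|(f_{\kv},\partial^\dagger u)|^2/\chi(\kv\pm\qv)$. In terms of the static ratio
\begin{align}
Y(\kv,\qv)\equiv\frac{\chi(\kv)}{2}\left[\frac{1}{\chi(\kv+\qv)}+\frac{1}{\chi(\kv-\qv)}\right],
\end{align}
Eq.~(\ref{eq:twist1}) becomes
\begin{align}
\label{eq:twist}
\sum_{\xv,\yv}\bigl\{1-\cos[\qv\cdot(\xv-\yv)]\bigr\}J_{\xv\yv}+\frac{Y}{\chi}\,|(f,\partial^\dagger u)|^2\leq\|\partial^\dagger u\|^2+\kappa\hat q^2\|u\|^2 .
\end{align}
Here and below, $\chi$ without an argument stands for $\chi(\kv)$. Each of the two terms on the left has a consequence that we need.

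\subsubsection*{Static bound on the relaxation time}

Let $\delta\equiv1-s\tA$. The spectral decomposition of $\partial^\dagger\partial$ shows that $0\leq\delta\leq1$ and
\begin{align}
(f,\partial^\dagger u)=\chi\delta,\qquad\|\partial^\dagger u\|^2\leq\chi\delta,\qquad\|u\|^2\leq\chi\tA .
\end{align}
Dropping the first term of Eq.~(\ref{eq:twist}), we find $Y\delta^2\leq\delta+\kappa\hat q^2\tA$. We may insert $\delta^2\geq1-2s\tA$ and $\delta\leq1$. Alternatively, we may insert $\tA\leq1/s$ and solve for $\delta$. The results are
\begin{align}
\label{eq:staticA}
\tA(\kv,s)\geq\frac{Y-1}{\kappa\hat q^2+2sY},\qquad
1-s\tA(\kv,s)\leq\frac1Y+\sqrt{\frac{\kappa\hat q^2}{sY}} .
\end{align}
At $\kv=\zev$ and $s=0$, with the smallest nonzero $\qv$, the first inequality reads $\tA\geq\xi_2^2/\kappa$, where $\xi_2$ is the second-moment correlation length. It is an equality for the one-component Gaussian model. In particular, $\zA\geq2$, as was proved by a different method for Markov chains in Ref.~\cite{MSW}.

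\subsubsection*{Locality}

We now set $s=0$, so that $\partial^\dagger u=f$ and $\|u\|^2=\chi\tA(\kv,0)$. Equation~(\ref{eq:Bochner}) with $v=u$ and $H''\geq-V_0$ gives
\begin{align}
\label{eq:J0}
\sum_{\xv,\yv}J_{\xv\yv}\leq\chi\,[1+V_0\tA(\kv,0)].
\end{align}
Next, we choose $\qv=\qv^{(\mu)}\equiv(2\pi/L)\hat\mu$ in Eq.~(\ref{eq:twist}). For $|r|\leq L/2$, we have $1-\cos(2\pi r/L)\geq8r^2/L^2\geq2r^2\hat q^2/\pi^2$. Dividing by $\hat q^2$ and summing over $\mu$, we obtain
\begin{align}
\label{eq:J2}
\sum_{\xv,\yv}|\xv-\yv|^2J_{\xv\yv}\leq\frac{\pi^2d}{2}\,\chi\,[\kappa\tA(\kv,0)-Y_2(\kv)],\qquad
Y_2(\kv)\equiv\frac1d\sum_\mu\frac{Y(\kv,\qv^{(\mu)})-1}{\hat q^2}.
\end{align}
The static quantity $Y_2$ is the lattice form of $\chi\nabla_{\kv}^2\chi^{-1}/(2d)$. Adding Eqs.~(\ref{eq:J0}) and (\ref{eq:J2}), we arrive at
\begin{align}
\label{eq:local}
\sum_{\xv,\yv}(1+|\xv-\yv|^2)J_{\xv\yv}\leq C_1\,\chi\,\bar\tau_{\rm A}(\kv),\qquad
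\bar\tau_{\rm A}(\kv)\equiv\tA(\kv,0)+1+\max[0,-Y_2(\kv)],
\end{align}
where $C_1$ depends only on $d$, $\kappa$, and $V_0$.

For the Ornstein-Zernike form, $Y_2=1/(k^2+\xi^{-2})$ is positive. In general, Eq.~(\ref{eq:scaling}) gives $|Y_2|=O(\xi^2)$. Since $\zA\geq2$, we have $\bar\tau_{\rm A}\sim\xi^{\zA}$ in either case. Thus the weight $|\xv-\yv|^2$ in Eq.~(\ref{eq:local}) costs no additional power of $\xi$ relative to Eq.~(\ref{eq:J0}).

\section{Dynamic critical phenomena of the high-density QCD critical point}
\label{sec:HD}

We state the effective theory in Sec.~\ref{sec:HDsetup} and bound its relaxation time in Secs.~\ref{sec:HDlow} and \ref{sec:HDup}. The exponent and the fate of the phonon are discussed in Sec.~\ref{sec:HDphys}, and the range of validity in Sec.~\ref{sec:HDdisc}.

\subsection{Hydrodynamic variables and Langevin theory}
\label{sec:HDsetup}

We group the variables into those even under time reversal, $\phi$, and those odd under it, $p$. The free energy and the Langevin equations are
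\begin{gather}
\label{eq:FHD}
F=H[\phi]+\frac12\,p\cdot\rho(-\Delta+m^2)p,\\
\label{eq:LHD}
\frac{\dd\phi}{\dd t}=-\Gamma\partial_\phi F+P\partial_pF+\xi_\phi,\qquad
\frac{\dd p}{\dd t}=-P^{\rm T}\partial_\phi F-\zeta\partial_pF+\xi_p .
\end{gather}
Here $H$ is given by Eq.~(\ref{eq:H}). The stiffness $\rho$ and the damping $\zeta$ are constant, symmetric, and positive definite matrices, and $P$ is the constant matrix of Poisson brackets. The kinetic matrix $\Gamma(\qv)=\Gamma(-\qv)\geq0$ is real, symmetric, and continuous in $\qv$. In the notation of Sec.~\ref{sec:Langevin}, $D={\rm diag}(\Gamma,\zeta)$.

The theory of Refs.~\cite{Thesis,SY} contains the chiral condensate $\sigma$, the baryon density $n_{\rm B}$, and the superfluid phase $\theta$. It corresponds to
\begin{align}
\label{eq:minimal}
\phi=\begin{pmatrix}\sigma\\ n_{\rm B}\end{pmatrix},\qquad p=\theta,\qquad
P=\begin{pmatrix}0\\1\end{pmatrix},\qquad
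\Gamma(\qv)=\begin{pmatrix}\Gamma_\sigma&\tilde\lambda\hat q^2\\ \tilde\lambda\hat q^2&\lambda\hat q^2\end{pmatrix},
\end{align}
with $\Gamma_\sigma>0$. An admissible potential is any quadratic polynomial with a positive coefficient of $n_{\rm B}^2$, supplemented by a $\sigma^3$ term and a positive $\sigma^4$ term. The size of these nonlinear terms is arbitrary.

The parameter $m$ plays the role of an infinitesimal diquark source, which selects the superfluid state. We take $m\geq1/L$. Our bounds are uniform in $m$ and $L$, and so they persist in the limit $L\to\infty$, $m\to0$, where baryon number is conserved.

The only further condition that we need is
\begin{align}
\label{eq:Geff}
0<\Gamma_-\leq\Ge(\qv)\leq\Gamma_+,\qquad\Ge(\qv)\equiv\Gamma(\qv)+P\zeta^{-1}P^{\rm T},
\end{align}
for all $\qv$. It holds for Eq.~(\ref{eq:minimal}). Indeed, a null vector of $\Ge(\qv)$ must have a vanishing $n_{\rm B}$ component, and then $\Gamma_\sigma>0$ forces it to be zero. Continuity in $\qv$ makes the bound uniform. In Appendix~\ref{app:EM}, we verify the same condition in the presence of the energy and momentum densities.

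The reversible part of the generator can be written as
\begin{align}
\label{eq:Adiv}
AG=\partial_p^\dagger(P^{\rm T}\partial_\phi G)-\partial_\phi^\dagger(P\partial_pG),
\end{align}
because the mixed second derivatives of $G$ cancel between the two terms.

\subsection{Lower bound on the relaxation time}
\label{sec:HDlow}

Let $G$ depend on $\phi$ only. Then $AG=\partial_p^\dagger(P^{\rm T}\partial_\phi G)$, and Eq.~(\ref{eq:div}) gives $\|AG\|_-^2\leq(\partial_\phi G,P\zeta^{-1}P^{\rm T}\partial_\phi G)$. The denominator of Eq.~(\ref{eq:varlow}) therefore satisfies
\begin{align}
\|G\|_+^2+\|AG\|_-^2\leq s\|G\|^2+(\partial_\phi G,\Ge\partial_\phi G)\leq\Gamma_+\left[\frac{s}{\Gamma_+}\|G\|^2+\|\partial_\phi G\|^2\right].
\end{align}
The bracket is the corresponding denominator for model A at $s/\Gamma_+$. Choosing the function $G$ that is optimal for model A, we obtain
\begin{align}
\label{eq:low}
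\tau(\kv,s)\geq\frac{1}{\Gamma_+}\tA\Bigl(\kv,\frac{s}{\Gamma_+}\Bigr).
\end{align}
Together with Eq.~(\ref{eq:staticA}), this gives
\begin{align}
\label{eq:static}
\tau(\kv,s)\geq\frac{Y-1}{\kappa\Gamma_+\hat q^2+2sY},\qquad
1-s\tau(\kv,s)\leq\frac1Y+\sqrt{\frac{\kappa\Gamma_+\hat q^2}{sY}}
\end{align}
for every $\qv$. The potential $V$ enters these bounds only through the static susceptibility.

\subsection{Upper bound on the relaxation time}
\label{sec:HDup}

Eliminating $\theta$ would give the baryon density an inertia $1/(\rho q^2)$, which diverges at long wavelengths. We have to show that this inertia causes no further slowing down. Let $d\geq3$ and $\kv\neq\zev$, and let $u$ be the vector field~(\ref{eq:h}) at $s=0$. We choose
\begin{align}
G=p\cdot\zeta^{-1}P^{\rm T}w,\qquad w\equiv\Ge^{-1}u .
\end{align}
This function is odd in $p$, so that $(f,G)=0$ and Eq.~(\ref{eq:varup}) applies.

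By construction, $u=\Gamma w+P\partial_pG$. Using $f=\partial_\phi^\dagger u$ and Eq.~(\ref{eq:Adiv}), we find
\begin{align}
f+AG=\partial_\phi^\dagger(\Gamma w)+\partial_p^\dagger(P^{\rm T}\partial_\phi G).
\end{align}
With the help of Eq.~(\ref{eq:div}), the two terms in Eq.~(\ref{eq:varup}) become
\begin{align}
\|f+AG\|_-^2&\leq(w,\Gamma w)+(\partial_\phi G,P\zeta^{-1}P^{\rm T}\partial_\phi G),\\
\|G\|_+^2&=s\|G\|^2+(\partial_\phi G,\Gamma\partial_\phi G)+(w,P\zeta^{-1}P^{\rm T}w).
\end{align}
Their sum involves $\Ge$ only. Since $(w,\Ge w)\leq\|u\|^2/\Gamma_-$, we have
\begin{align}
\label{eq:up1}
\chi\tau(\kv,s)\leq\frac{\chi\tA(\kv,0)}{\Gamma_-}+\Gamma_+\|\partial_\phi G\|^2+s\|G\|^2 .
\end{align}

The field $p$ is Gaussian and independent of $\phi$, with covariance $\rho^{-1}\mathcal G$, where $\mathcal G\equiv(-\Delta+m^2)^{-1}$. Both $\mathcal G$ and $\Ge$ are diagonal in momentum space. The average over $p$ thus gives
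\begin{align}
\label{eq:up2}
\|G\|^2\leq C_0\,(u,\mathcal Gu),\qquad\|\partial_\phi G\|^2\leq C_0Z,\qquad
Z\equiv\sum_{\yv,b}(\partial_{\yv b}u,\mathcal G\,\partial_{\yv b}u).
\end{align}
Here $C_0=|\rho^{-1}|\,|\zeta^{-1}P^{\rm T}|^2/\Gamma_-^2$, and $|\cdot|$ denotes the operator norm of a matrix.

The infrared singularity of $\mathcal G$ is controlled by the Hardy inequality. As shown in Appendix~\ref{app:Hardy}, for $d\geq3$ and $m\geq1/L$, any lattice function $\psi$ and any site $\yv$ satisfy
\begin{align}
\label{eq:Hardy}
\psi^*\cdot\mathcal G\psi\leq C_{\rm H}\sum_{\xv}(1+|\xv-\yv|^2)|\psi_{\xv}|^2,
\end{align}
where $C_{\rm H}$ depends only on $d$. We apply it to each term of $Z$, taking as the center the site $\yv$ at which the derivative acts. The result is the sum that was estimated in Eq.~(\ref{eq:local}):
\begin{align}
\label{eq:up3}
Z\leq C_{\rm H}\sum_{\xv,\yv}(1+|\xv-\yv|^2)J_{\xv\yv}\leq C_{\rm H}C_1\,\chi\,\bar\tau_{\rm A}(\kv).
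\end{align}

To bound $(u,\mathcal Gu)$, we separate $u$ into its mean and its fluctuation. The mean is a plane wave,
\begin{align}
\ex{u_{\xv a}}=(\phi_{\xv a},\partial_\phi^\dagger u)=N^{-1/2}\ee^{-\ii\kv\cdot\xv}(\phi_{\kv a},f).
\end{align}
It contributes at most $\chi\chi_{\rm tot}(\kv)/\hat k^2$, where $\chi_{\rm tot}(\kv)\equiv\sum_a\|\phi_{\kv a}\|^2$. By the definition of $\tau_*$, the variance of any function $O(\phi)$ is at most $\tau_*\|\partial O\|^2$. Applying this to each component of $\mathcal G^{1/2}u$, we obtain
\begin{align}
\label{eq:up4}
(u,\mathcal Gu)\leq\frac{\chi\,\chi_{\rm tot}(\kv)}{\hat k^2}+\tau_*Z .
\end{align}

Collecting Eqs.~(\ref{eq:low}), (\ref{eq:up1}), (\ref{eq:up2}), (\ref{eq:up3}), and (\ref{eq:up4}), we reach our first main result. \emph{For $d\geq3$, $m\geq1/L$, $\kv\neq\zev$, and $s>0$, the Langevin theory~(\ref{eq:FHD})--(\ref{eq:LHD}) with the condition~(\ref{eq:Geff}) satisfies}
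\begin{align}
\label{eq:main}
\frac{1}{\Gamma_+}\tA\Bigl(\kv,\frac{s}{\Gamma_+}\Bigr)\leq\tau(\kv,s)\leq C\left[(1+s\tau_*)\,\bar\tau_{\rm A}(\kv)+\frac{s\,\chi_{\rm tot}(\kv)}{\hat k^2}\right].
\end{align}
\emph{The constant $C$ depends only on $d$, $\kappa$, $V_0$, $\Gamma_\pm$, and $C_0$.} These are bare parameters, which are regular at the critical point. In particular, $C$ is independent of $\xi$, $\kv$, $s$, $m$, and $L$.

\subsection{Physical consequences}
\label{sec:HDphys}

\subsubsection*{Dynamic universality class}

We insert Eq.~(\ref{eq:scaling}) into Eq.~(\ref{eq:main}) at fixed $k\xi$. For $s\gg\xi^{-\zA}$, the lower bound gives $s\tau\to1$. For $s\lesssim\xi^{-\zA}$, the first term of the upper bound is $O(\xi^{\zA})$. The second is $O(\xi^{4-\eta-\zA})$, which is no larger because $\zA\geq2$ and $\eta\geq0$. Hence $\tau\sim\xi^{\zA}$ in this range, and $s\tau\to0$ for $s\ll\xi^{-\zA}$. By Eq.~(\ref{eq:zdef}), we conclude that
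\begin{align}
\label{eq:z}
z=\zA .
\end{align}
For the three-dimensional Ising class, $\zA=2.0245(15)$ \cite{Hasenbusch} and $\eta\simeq0.0363$ \cite{Kos}, whereas Eq.~(\ref{eq:zSY}) would give $1.982$.

The exclusion of Eq.~(\ref{eq:zSY}) needs only the static part of Eq.~(\ref{eq:scaling}). In the second inequality of Eq.~(\ref{eq:static}), we put $q=\Lambda/\xi$ and $s=\xi^{-z'}$ with any $z'<2$. The square root vanishes as $\xi\to\infty$, and $1/Y\sim\Lambda^{-2+\eta}$ can then be made arbitrarily small. Thus $s\tau\to1$. A mode with $k\sim\xi^{-1}$ is therefore still frozen at the time $\xi^{2-\eta/2}$, when a phonon with $\omega=c_{\rm s}k$ would have completed a period.

\subsubsection*{Critical attenuation of the superfluid phonon}

We can now locate the step at which the derivation of Eq.~(\ref{eq:zSY}) fails. For this purpose, we assume the usual hydrodynamic form at small $k$, with a renormalized damping $\zeta_{\rm R}$ and the baryon susceptibility $\chi_{\rm B}$:
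\begin{align}
\frac{\dd n_{\rm B}}{\dd t}=\rho k^2\theta-\frac{\lambda k^2}{\chi_{\rm B}}n_{\rm B},\qquad
\frac{\dd\theta}{\dd t}=-\frac{n_{\rm B}}{\chi_{\rm B}}-\zeta_{\rm R}\rho k^2\theta .
\end{align}
These equations give $\omega=\pm c_{\rm s}k-\ii D_{\rm s}k^2/2$, with $c_{\rm s}^2=\rho/\chi_{\rm B}$ and $D_{\rm s}=\rho\zeta_{\rm R}+\lambda/\chi_{\rm B}$. They also give the integrated relaxation time $\zeta_{\rm R}\chi_{\rm B}$ as $k\to0$. Since Eq.~(\ref{eq:main}) at $s\to0$ is uniform in $\kv$, we have $\zeta_{\rm R}\chi_{\rm B}\sim\xi^{\zA}$, and so
\begin{align}
D_{\rm s}\sim\xi^{\zA-2+\eta}\simeq\xi^{0.061}.
\end{align}
The phonon propagates only for
\begin{align}
k\lesssim\frac{c_{\rm s}}{D_{\rm s}}\sim\xi^{-(\zA-1+\eta/2)}\simeq\xi^{-1.043}.
\end{align}
The vanishing of $c_{\rm s}$ found in Refs.~\cite{Thesis,SY} remains valid. However, the phonon is overdamped before $k$ reaches $\xi^{-1}$, so that its speed does not determine $z$.

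\subsection{Conclusion and discussion}
\label{sec:HDdisc}

We have shown that the Langevin theory of the high-density critical point has the dynamic critical exponent of model A. The result holds however small the bare damping $\zeta>0$ is. It therefore goes beyond the local stability of an RG fixed point: no choice of the bare parameters leads to another exponent. Since $\zA-(2-\eta/2)\simeq0.04$ is small, a weakly damped system may still look propagating over a wide range of $\xi$. The one-component case with $\Gamma=0$ and $P=1$ is the nonlinear sound equation to which Ref.~\cite{GV} reduces the isothermal fluid, and Eq.~(\ref{eq:main}) establishes the model A exponent for that equation in $d\geq3$.

When the momentum density is included, our proof treats the Poisson brackets as constants, as does Ref.~\cite{Thesis}. Advection by the transverse momentum is thus outside the proof. Power counting suggests that it is irrelevant, because its rate $\sim\xi^{-3}$ \cite{HH} is much smaller than $\xi^{-\zA}$; see also Ref.~\cite{GV}.

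The condition~(\ref{eq:Geff}) has a physical meaning: every combination of conserved densities in $\phi$ must have a nonzero bracket with some component of $p$. Suppose that a conserved combination $e\cdot\phi$ has $P^{\rm T}e=0$. Then $Af=0$, and Eq.~(\ref{eq:varlow}) with $G=f$ gives $\tau\geq\chi/[s\chi+e\cdot\Gamma(\kv)e]$, where $e\cdot\Gamma(\kv)e=O(k^2)$. If this combination mixes with $\sigma$, the critical mode is diffusive. This happens in the normal fluid, where advection then leads to model H \cite{SS}. The same should be expected in a superfluid if an additional conserved charge, such as strangeness at unequal quark masses, mixes linearly with $\sigma$.

\section{Dynamic critical phenomena in the presence of the chiral magnetic effect}
\label{sec:CME}

We describe the Langevin theory in Sec.~\ref{sec:CMEsetup}, derive the bounds in Sec.~\ref{sec:CMEvar}, and interpret them in Sec.~\ref{sec:CMEphys}.

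\subsection{Setup}
\label{sec:CMEsetup}

We take the theory of Refs.~\cite{Thesis,HSY} for massless two-flavor QCD at $d=3$, with the magnetic field along the third axis. We set the isospin chemical potential to zero, in which case charge conjugation forbids the coupling $n|\phi|^2$. The variables are the complex order parameter $\phi=\sigma+\ii\pi^3$, the isospin density $n$, and the axial isospin density $n_5$. The free energy is
\begin{align}
F=H[\phi]+\sum_{\xv}\left(\frac{n_{\xv}^2}{2\chi_{\rm I}}+\frac{n_{5\xv}^2}{2\chi_5}\right),
\end{align}
where $H$ has $K=1$ and $V=r|\phi|^2/2+u_4|\phi|^4$ with $u_4>0$. The matrix $D$ is diagonal, with the entries $\Gamma$, $\lambda\hat q^2$, and $\lambda_5\hat q^2$ for $\phi$, $n$, and $n_5$. The constants $\Gamma$, $\lambda$, and $\lambda_5$ are positive. With $\mu\equiv n/\chi_{\rm I}$ and $\mu_5\equiv n_5/\chi_5$, the reversible terms read
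\begin{align}
\label{eq:ACME}
A\phi_{\xv}=\ii g\mu_{5\xv}\phi_{\xv},\qquad
An=-\mathcal B\nabla_3\mu_5,\qquad
An_{5\xv}=-g\frac{\partial H}{\partial(\arg\phi_{\xv})}-\mathcal B(\nabla_3\mu)_{\xv}.
\end{align}
Here $\mathcal B\neq0$ is the magnetic field multiplied by the anomaly coefficient, and $\nabla_3$ is the symmetric difference, equal to $\ii\sin q_3$ in momentum space.

We work in the symmetric phase with $f=\phi_{\kv}$ and even $L$. Let $\chi_0\geq3$ be an upper bound on $\chi(\zev)$ for all large $L$; near the transition we can take $\chi_0\sim\xi^{2-\eta}$. We use two static theorems for this model. The correlation $\ex{\phi_{\xv}\phi_{\yv}^*}$ is nonnegative \cite{Ginibre}, which implies $\chi(\qv)\leq\chi(\zev)$. The infrared bound \cite{FSS} states that $\chi(\qv)\leq2/\hat q^2$ for $\qv\neq\zev$. Writing $\qv=(\qv_\perp,q_3)$, we combine them into
\begin{align}
\label{eq:IR}
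\chi(\qv)\leq\bar\chi(\qv_\perp)\equiv\min\left(\chi_0,\frac{2}{\hat q_\perp^2}\right).
\end{align}

\subsection{Variational analysis}
\label{sec:CMEvar}

The upper bound is immediate. Equation~(\ref{eq:varup}) with $G=0$ gives $\chi\tau\leq\|f\|_-^2$. On functions of $\phi$, the operator $S$ is $\Gamma$ times the generator of model A. Hence $\tau(\kv,s)\leq\Gamma^{-1}\tA(\kv,s/\Gamma)$.

\subsubsection*{Dressed order parameter}

In model E, the relaxation is fast because $\mu_5$ rotates the phase of $\phi$. With the CME, the same $\mu_5$ also drives a current of $n$. The accumulated rotation is therefore recorded in $n$ and can be undone. We introduce
\begin{align}
\psi_{\xv}\equiv\phi_{\xv}\ee^{\ii\alpha_{\xv}},\qquad\alpha_{\qv}\equiv a(\qv)n_{\qv},\qquad
a(\qv)\equiv\begin{cases}\dfrac{g}{\ii\mathcal B\sin q_3}&(\qv\in\Omega),\\[6pt]0&(\qv\notin\Omega).\end{cases}
\end{align}
The region $\Omega$ omits the momenta nearly perpendicular to the field, for which the CMW is slow:
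\begin{align}
\label{eq:Omega}
\Omega\equiv\left\{\qv:\ q_*<|q_3|<\frac\pi2\right\},\qquad
q_*\equiv\ell\left(q_\perp^2+\frac{1}{\chi_0}\right),\qquad\ell\equiv M\ln\chi_0 .
\end{align}
Here $M\geq1$ is a free parameter. The field $\alpha$ is real because $a(-\qv)=a(\qv)^*$.

We use $G=\psi_{\kv}$ in Eq.~(\ref{eq:varlow}). From Eq.~(\ref{eq:ACME}), $A\psi_{\xv}=\ii\psi_{\xv}(g\mu_5+A\alpha)_{\xv}$, and $A\alpha_{\qv}=-g\mu_{5\qv}$ for $\qv\in\Omega$. The modes in $\Omega$ cancel exactly, and we are left with
\begin{align}
\label{eq:AG}
AG=\frac{\ii g}{\sqrt N}\sum_{\qv\notin\Omega}\mu_{5\qv}\,\psi_{\kv-\qv}.
\end{align}

\subsubsection*{Evaluation of the norms}

At equal times, $\phi$, $n$, and $n_5$ are independent, and the last two are Gaussian. The overlap is therefore
\begin{align}
\label{eq:overlap}
(f,G)=\ee^{-\ex{\alpha^2}/2}\chi(\kv),\qquad\ex{\alpha^2}=\frac{\chi_{\rm I}}{N}\sum_{\qv}|a(\qv)|^2 .
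\end{align}
Independence and translation invariance also give
\begin{align}
\label{eq:conv}
\|\psi_{\qv}\|^2=\sum_{\qv'}\mathcal P(\qv')\chi(\qv-\qv'),\qquad\mathcal P(\qv')\equiv\frac1N\|(\ee^{\ii\alpha})_{\qv'}\|^2 .
\end{align}
The weights $\mathcal P$ are nonnegative and sum to one. In particular, $\|G\|^2\leq\chi_0$.

The derivatives of $G$ with respect to the two components of $\phi_{\xv}$ have modulus $N^{-1/2}$, and $\partial G/\partial n_{\qv}=\ii N^{-1/2}a(\qv)\psi_{\kv-\qv}$. Thus
\begin{align}
\label{eq:plus}
\|G\|_+^2\leq s\chi_0+2\Gamma+\frac1N\sum_{\qv\in\Omega}\lambda\hat q^2|a(\qv)|^2\|\psi_{\kv-\qv}\|^2 .
\end{align}
Let $S_5$ be the part of $S$ that acts on $n_5$. Since $s-S\geq s-S_5$, we have $\|AG\|_-^2\leq(AG,(s-S_5)^{-1}AG)$. Using $-S_5\mu_{5\qv}=(\lambda_5\hat q^2/\chi_5)\mu_{5\qv}$ and $(\mu_{5\qv},\mu_{5\qv'})=\delta_{\qv\qv'}/\chi_5$ in Eq.~(\ref{eq:AG}), we find
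\begin{align}
\label{eq:minus}
\|AG\|_-^2\leq\frac1N\sum_{\qv\notin\Omega}\frac{g^2}{s\chi_5+\lambda_5\hat q^2}\|\psi_{\kv-\qv}\|^2 .
\end{align}

Let $W(\qv)$ be the coefficient of $N^{-1}\|\psi_{\kv-\qv}\|^2$ in Eq.~(\ref{eq:plus}) for $\qv\in\Omega$, and in Eq.~(\ref{eq:minus}) for $\qv\notin\Omega$. By Eqs.~(\ref{eq:IR}) and (\ref{eq:conv}), the two sums together do not exceed
\begin{align}
\label{eq:I}
I\equiv\max_{\qv'_\perp}\frac1N\sum_{\qv}W(\qv)\,\bar\chi(\qv'_\perp-\qv_\perp).
\end{align}
Equation~(\ref{eq:varlow}) now reads $\tau\geq\ee^{-\ex{\alpha^2}}\chi(\kv)/(s\chi_0+2\Gamma+I)$. In Appendix~\ref{app:int}, we show that $\ex{\alpha^2}\leq C/M$ and $I\leq CM(\ln\chi_0)^2$ for large $L$.

This proves our second main result. \emph{For $\mathcal B\neq0$, $s>0$, $M\geq1$, and all sufficiently large even $L$, every mode satisfies}
\begin{align}
\label{eq:mainCME}
\frac{\ee^{-C/M}\,\chi(\kv)}{s\chi_0+CM(\ln\chi_0)^2}\leq\tau(\kv,s)\leq\frac1\Gamma\,\tA\Bigl(\kv,\frac s\Gamma\Bigr).
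\end{align}
\emph{The constant $C$ depends only on $\Gamma$, $\lambda$, $\lambda_5$, $g$, $\chi_{\rm I}$, and $\mathcal B$.}

\subsection{Physical consequences}
\label{sec:CMEphys}

At fixed $k\xi$, the lower bound keeps $s\tau$ away from zero for $s\gtrsim\xi^{-2+\eta}(\ln\xi)^2$. The upper bound gives $s\tau\to0$ for $s\ll\xi^{-\zA}$. The dynamic critical exponent must therefore lie in the interval
\begin{align}
\label{eq:zCME}
2-\eta\leq z\leq\zA,
\end{align}
where $\eta$ and $\zA$ now refer to the O(2) model. With $\eta\simeq0.038$ \cite{Kos} and $\zA\simeq2.02$ \cite{Adz}, this means $1.96\lesssim z\lesssim2.03$.

The change of the universality class found at one loop in Ref.~\cite{HSY} thus takes place in three dimensions. At zero isospin chemical potential, it occurs for an arbitrarily weak field, and there is no exceptional parameter region with the exponent $z=3/2$ of model E. The constant $C$ diverges as $\mathcal B\to0$, which leaves room for a crossover from model E at intermediate $\xi$.

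The order of limits matters here. In a periodic box, the modes with $q_3=0$ do not feel the CME, and they become negligible only when $L\to\infty$ is taken before $\xi\to\infty$. Equation~(\ref{eq:zCME}) makes no statement about finite-size scaling at $L\sim\xi$.

\section{Summary and outlook}
\label{sec:summary}

We have derived exact bounds on the relaxation time in two Langevin theories of QCD critical dynamics. For the high-density critical point, Eq.~(\ref{eq:main}) gives $z=\zA$ in place of $z=2-\eta/2$. Superfluidity still separates this critical point from the high-temperature one, where $z\simeq3$, and it does so by letting the conserved order parameter relax like a nonconserved one. For the chiral phase transition in a magnetic field, Eq.~(\ref{eq:mainCME}) confines $z$ to a narrow interval whose upper end is the value of model A.

Three questions remain open. The first is a proof that advection is irrelevant at the high-density critical point. The second is the equality $z=\zA$ in the presence of the CME, which we have not proved. The third is the extension of Eq.~(\ref{eq:mainCME}) to nonzero isospin chemical potential, where $n$ and $\phi$ are correlated at equal times.

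\appendix

\section{Hardy inequality on the periodic lattice}
\label{app:Hardy}

We start from the discrete Hardy inequality \cite{RS}. For $d\geq3$, there is a constant $C_d$ such that every finitely supported function on $\mathbb Z^d$ obeys
\begin{align}
\label{eq:HardyZ}
\sum_{\xv}\frac{|\psi_{\xv}|^2}{1+|\xv|^2}\leq C_d\sum_{\xv,\mu}|\psi_{\xv+\hat\mu}-\psi_{\xv}|^2 .
\end{align}
Let $\psi$ now be periodic. We multiply it by the cutoff $\Theta_{\xv}=\prod_\mu\Theta_0(x_\mu/L)$, where $\Theta_0$ equals $1$ on $[-1/2,1/2]$, vanishes outside $[-1,1]$, and is linear in between. Then
\begin{align}
|(\Theta\psi)_{\xv+\hat\mu}-(\Theta\psi)_{\xv}|^2\leq2|\psi_{\xv+\hat\mu}-\psi_{\xv}|^2+\frac{8}{L^2}|\psi_{\xv}|^2,
\end{align}
and the left-hand side vanishes outside $3^d$ periodic cells. We apply Eq.~(\ref{eq:HardyZ}) to $\Theta\psi$ and keep only the central cell on its left. For $m\geq1/L$, this gives on the torus
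\begin{align}
\sum_{\xv}\frac{|\psi_{\xv}|^2}{1+|\xv|^2}\leq C_{\rm H}\,\psi^*\cdot(-\Delta+m^2)\psi,\qquad C_{\rm H}=8d\,3^dC_d .
\end{align}
This is an inequality between two positive definite matrices, which is reversed when both are inverted. Shifting the origin to $\yv$, we obtain Eq.~(\ref{eq:Hardy}).

\section{Coupling to energy-momentum densities}
\label{app:EM}

We here show that Eq.~(\ref{eq:main}) covers the extended theory in Appendix B of Ref.~\cite{Thesis}, with a nonlinear potential and with the Poisson brackets evaluated at equilibrium. We add the energy density $\varepsilon$ and write the momentum density as $\bm\pi=\bm\nabla\vartheta+\bm\pi_{\rm T}$. The transverse part $\bm\pi_{\rm T}$ decouples when the brackets are constant. The remaining variables obey Eq.~(\ref{eq:LHD}) with
\begin{align}
\phi=\begin{pmatrix}\sigma\\ n_{\rm B}\\ \varepsilon\end{pmatrix},\qquad
p=\begin{pmatrix}\theta\\ \vartheta\end{pmatrix},\qquad
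P=\begin{pmatrix}0&\sigma_{\rm eq}\\ 1&n_{\rm eq}\\ \mu_{\rm B}&w_{\rm eq}\end{pmatrix}.
\end{align}
Here $w_{\rm eq}=Ts_{\rm eq}+\mu_{\rm B}n_{\rm eq}$ is the enthalpy density, $s_{\rm eq}$ is the entropy density, and we have restored $T$. The matrix $\rho$ collects the coefficients of the kinetic energy, and $\zeta$ is the Onsager matrix of the longitudinal viscosities. For $\vartheta$, the parameter $m$ is only an infrared regulator. We take $\Gamma(\qv)$ to be positive definite for $\qv\neq\zev$. The conservation laws require $\Gamma(\zev)={\rm diag}(\Gamma_\sigma,0,0)$.

It suffices to check Eq.~(\ref{eq:Geff}) at $\qv=\zev$. A null vector $e$ of $\Ge(\zev)$ must satisfy $e_\sigma=0$ and $P^{\rm T}e=0$, that is,
\begin{align}
e_n+\mu_{\rm B}e_\varepsilon=0,\qquad n_{\rm eq}e_n+w_{\rm eq}e_\varepsilon=0 .
\end{align}
The determinant of this system is $w_{\rm eq}-\mu_{\rm B}n_{\rm eq}=Ts_{\rm eq}>0$. Hence $e=0$, and Eqs.~(\ref{eq:main}) and (\ref{eq:z}) hold. In particular, energy conservation does not change the exponent to that of model C. In a normal fluid, the first column of $P$ is absent and a null vector exists, in agreement with Sec.~\ref{sec:HDdisc}.

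\section{Calculation of the momentum integrals}
\label{app:int}

In this appendix, we estimate $\ex{\alpha^2}$ and $I$, defined in Eqs.~(\ref{eq:overlap}) and (\ref{eq:I}). At fixed $s>0$, $\chi_0$, and $M$, the functions $|a|^2$ and $W$ are bounded and piecewise continuous, and $\bar\chi$ is continuous. As $L\to\infty$, the sums therefore converge to integrals over $[-\pi,\pi]^3$, uniformly in $\qv'_\perp$. Below, $C$ denotes constants that depend only on the parameters listed after Eq.~(\ref{eq:mainCME}). We use $\ell\geq1$, $4q^2/\pi^2\leq\hat q^2\leq q^2$, $|\sin q_3|\geq2|q_3|/\pi$ in $\Omega$, and
\begin{align}
\label{eq:log}
\int\dd^2q_\perp\,\bar\chi(\qv'_\perp-\qv_\perp)\leq C\ln\chi_0 .
\end{align}

The variance of the phase is bounded by
\begin{align}
\ex{\alpha^2}\leq C\int\dd^2q_\perp\int_{q_*}^\infty\frac{\dd q_3}{q_3^2}
=\frac C\ell\int\frac{\dd^2q_\perp}{q_\perp^2+\chi_0^{-1}}\leq\frac{C\ln\chi_0}{\ell}=\frac CM .
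\end{align}

For $I$, we distinguish four regions.

(i) For $|q_3|\geq\pi/2$, we have $W\leq C$. By Eq.~(\ref{eq:log}), this region contributes at most $C\ln\chi_0$.

(ii) In $\Omega$, we have $W\leq C(q_\perp^2+q_3^2)/q_3^2$. Its integral over $q_3$ is at most $C(2q_\perp^2/q_*+\pi)\leq C(2+\pi)$. This region also contributes at most $C\ln\chi_0$.

(iii) For $|q_3|\leq q_*$ and $q_\perp^2\geq\chi_0^{-1}$, we have $W\leq C/q_\perp^2$ and $q_*\leq2\ell q_\perp^2$. The integral of $W$ over $q_3$ is at most $C\ell$, and the contribution is at most $C\ell\ln\chi_0$.

(iv) For $|q_3|\leq q_*$ and $q_\perp^2<\chi_0^{-1}$, we use $W\leq C/q^2$, $\bar\chi\leq\chi_0$, and $q_*\leq2\ell/\chi_0$. Integrating first over $\qv_\perp$, we bound the contribution by
\begin{align}
C\chi_0\int_0^{2\ell/\chi_0}\dd q_3\,\ln\left(1+\frac{1}{\chi_0q_3^2}\right)
\leq C\ell\left[\ln\left(1+\frac{\chi_0}{4\ell^2}\right)+2\right]\leq C\ell\ln\chi_0 .
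\end{align}
Here we used $\int_0^b\ln(1+c^2/t^2)\,\dd t=b\ln(1+c^2/b^2)+2c\arctan(b/c)$.

The sum of the four contributions gives $I\leq C\ell\ln\chi_0=CM(\ln\chi_0)^2$.

\end{document}
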